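\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathcal F}

\title{Reed's conjecture holds for fork-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\chi$, $\Delta$ and $\omega$ for the chromatic number, maximum degree and clique number of a graph. Reed (1998) conjectured that $\chi\le\lceil(\Delta+1+\omega)/2\rceil$ always holds, and King and Reed (2015) proved this for claw-free graphs. We prove it for all graphs with no induced fork, the tree obtained from the claw by subdividing one edge. The main step describes how stable sets of size three can overlap in a prime fork-free graph that contains a claw. This lets us delete stable sets, each paying for its own color, until what is left can be handled by matchings in the complement.
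\end{abstract}

\section{Introduction}

The chromatic number $\chi(G)$ of a graph $G$ lies between its clique number $\omega(G)$ and its maximum degree $\Delta(G)$ plus one. This paper concerns the conjecture of Reed~\cite{Reed} that, up to rounding, it always lies in the lower half of this range.

\begin{conj}\label{conj:reed}
Every graph $G$ satisfies $\chi(G)\le\left\lceil\frac12(\Delta(G)+1+\omega(G))\right\rceil$.
\end{conj}

\noindent
Probabilistic arguments give weaker convex combinations of $\Delta+1$ and $\omega$; see~\cite{Reed,HJK}. The exact bound has mostly been approached through structure. Rabern~\cite{Rab} proved it for graphs with disconnected complement and for graphs with independence number two. It was proved for line graphs by King, Reed and Vetta~\cite{KRV}, and then for quasi-line graphs by King and Reed~\cite{KR08}. That line of work culminated in the following result, which rests on the structure theorem of Chudnovsky and Seymour~\cite{CS}.

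\begin{thm}[King and Reed~\cite{KR}]\label{thm:kr}
Conjecture~\ref{conj:reed} holds for claw-free graphs.
\end{thm}

The \emph{claw} is the star $K_{1,3}$, and the \emph{fork} (or \emph{chair}) arises from it by subdividing one edge. A graph is \emph{fork-free} if no induced subgraph is a fork. Such graphs include the claw-free graphs, the $P_4$-free graphs and the complements of diamond-free graphs. Aravind, Karthick and Subramanian~\cite{AKS} and Fouquet and Vanherpe~\cite{FV} verified Conjecture~\ref{conj:reed} when further induced subgraphs, such as the bull and the house, are excluded along with the fork. As far as we know, the class as a whole has remained open. We settle it.

\begin{thm}\label{thm:main}
If $G$ is fork-free, then $\chi(G)\le\left\lceil\frac12(\Delta(G)+1+\omega(G))\right\rceil$.
\end{thm}

\noindent
Equality holds, for instance, when each vertex of a five-cycle is replaced by a clique of the same size.

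Coloring fork-free graphs has received much attention recently. Liu, Schroeder, Wang and Yu~\cite{LSWY} proved that $\chi\le7\omega^2$ in this class. Xu and Zhuang~\cite{XZ} reduced Sivaraman's conjecture on perfect divisibility to (weighted) claw-free graphs, and Liu, Sun, Wang, Wu and Zeng~\cite{LSWWZ} then proved that conjecture. The reduction in~\cite{XZ} uses the fact that a minimal counterexample has no non-trivial module. This is not available for Conjecture~\ref{conj:reed}, because the maximum degree and the clique number can be attained in different parts of the graph.

We follow the plan that Cook, Kang, Robinson and Zwaneveld~\cite{CKRZ} used for Vu's conjecture on claw-free graphs. One first removes the ``fuzziness'' caused by dominated vertices and homogeneous sets. One then deletes stable triples, each of which lowers the target bound by one, until coloring becomes a matching problem in the complement. Several ingredients are older. Deleting a stable set in which every other vertex has two neighbors or is dominated, and thinning a homogeneous pair of cliques, are techniques of King and Reed~\cite{KR}. Our treatment of joins is in the spirit of Rabern~\cite{Rab}. The configuration in Subsection~\ref{ssec:three} generalizes the hex-joins of~\cite{CS}. What is new is a structure theorem (Theorem~\ref{thm:structure}) that makes this plan work when claws are present, and an argument in which the claws pay for those triples that do not pay for themselves.

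\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} fixes notation and lists the classical results that we need. Section~\ref{sec:defuzz} deals with the modules of a minimal counterexample and shows that its prime quotient contains a claw. Section~\ref{sec:structure} proves the structure theorem, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. We close with some questions.

\section{Notation and preliminaries}\label{sec:prelim}

Graphs are finite and simple, and we often identify a vertex set with the subgraph it induces. For a vertex $x$ of $G$, we write $d_G(x)$ for its degree, $N_G(x)$ for its set of neighbors, and $M_G(x)$ for the set of vertices other than $x$ that are not adjacent to $x$. We drop subscripts when the graph is clear. A vertex $y$ \emph{dominates} $x$ if $N(x)\cup\{x\}\subseteq N(y)\cup\{y\}$, and two vertices are \emph{twins} if each dominates the other.

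A vertex outside a set $X$ is \emph{complete} to $X$ if it is adjacent to all of $X$, \emph{anticomplete} to $X$ if it is adjacent to none of $X$, and \emph{mixed} on $X$ otherwise. A \emph{module} is a non-empty set on which no vertex is mixed. A graph on at least four vertices is \emph{prime} if its only modules are the singletons and the whole vertex set. A graph is \emph{co-connected} if its complement is connected, and \emph{critical} if deleting any vertex lowers its chromatic number.

A \emph{triad} is a stable set of size three. Note that $x$ lies in no triad exactly when $M(x)$ is a clique. We write $(u;a,b;c,d)$ for the fork with edges $ua,ub,uc,cd$.

\begin{lem}\label{lem:half}
The edges of a maximal matching in the complement of $G$, together with the unmatched vertices, are the classes of a coloring of $G$ with at most $\frac12(|V(G)|+\omega(G))$ colors. In particular, $|V(G)|+\omega(G)\ge2\chi(G)$.
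\end{lem}
\begin{proof}
The unmatched vertices form a clique of $G$.
\end{proof}

\begin{thm}[Gallai~\cite{Gal63}]\label{thm:gallai}
A critical co-connected graph $G$ has at least $2\chi(G)-1$ vertices.
\end{thm}

\begin{thm}[Gallai~\cite{Gal67}]\label{thm:modular}
Let $G$ be connected and co-connected, with at least two vertices. Then the maximal proper modules of $G$ partition $V(G)$, and choosing one vertex from each gives a prime induced subgraph.
\end{thm}

\begin{thm}[Gallai--Edmonds, see~\cite{LP}]\label{thm:ge}
Every graph $H$ has a vertex set $S$ such that the odd components $D_1,\dots,D_r$ of $H-S$ are factor-critical and some matching of $H$ misses exactly $r-|S|$ vertices.
\end{thm}

\noindent
Of factor-criticality we use only the consequence that each $D_j$ is a single vertex or is not bipartite. We also use K\H onig's theorem in the following form: if $V(G)$ is the union of two cliques, then $G$ has $|V(G)|-\omega(G)$ disjoint non-adjacent pairs.

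\paragraph{Proof strategy.}
A graph violates Conjecture~\ref{conj:reed} if and only if it has the following property.

\medskip
\noindent\textbf{Property ($\star$)}\quad $\Delta(G)+\omega(G)\le2\chi(G)-3$.
\medskip

Throughout Sections~\ref{sec:defuzz} and~\ref{sec:proof}, $G$ is a fork-free graph with Property~($\star$) and with as few vertices as possible, and $k=\chi(G)$. To reach a contradiction it suffices to find either a $(k-1)$-coloring, or a vertex $x$ and a clique $Q$ with $d(x)+|Q|\ge2k-2$.

\section{Defuzzification}\label{sec:defuzz}

\begin{lem}\label{lem:cocon}
The graph $G$ is critical, connected and co-connected.
\end{lem}
\begin{proof}
Deleting a vertex does not increase $\Delta+\omega$, so $G$ is critical and hence connected. Suppose that $V(G)$ splits into non-empty sets $V_1,V_2$ that are complete to each other. By minimality, $\Delta(V_1)+\omega(V_1)\ge2\chi(V_1)-2$. By Lemma~\ref{lem:half}, $|V_2|+\omega(V_2)\ge2\chi(V_2)$. Adding these gives $\Delta(G)+\omega(G)\ge2k-2$, a contradiction.
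\end{proof}

Clearly $G$ has more than one vertex. Let $P$ be the prime graph given by Theorem~\ref{thm:modular}. For $v\in V(P)$, let $I(v)$ be the corresponding module of $G$, called the \emph{block} of $v$, and put $m(v)=\chi(I(v))$. For $X\subseteq V(P)$, put $I(X)=\bigcup_{v\in X}I(v)$. We call $v$ \emph{heavy} if $I(v)$ is not a clique.

\begin{lem}\label{lem:size}
We have $\sum_{v\in V(P)}m(v)\ge2k-1$.
\end{lem}
\begin{proof}
In any coloring, a module may be recolored freely with the colors it already uses. So the chromatic number of a graph obtained by substituting graphs for the vertices of $P$ depends only on the chromatic numbers of those graphs. As $G$ is critical, it follows that lowering any $m(v)$ by one lowers the total. Hence replacing each $I(v)$ by a clique of size $m(v)$ gives a critical graph with chromatic number $k$. This graph is co-connected because $P$ is, so Theorem~\ref{thm:gallai} applies.
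\end{proof}

Arguments like the one for part (i) of the next lemma also appear in~\cite{XZ}.

\begin{lem}\label{lem:heavy}
Let $v$ be heavy and let $z\in M_P(v)$.
\begin{enumerate}[(i)]
\item $M_P(v)$ is stable, $N_P(z)\subseteq N_P(v)$, and $z$ is not heavy.
\item $|M_P(v)|\ge2$.
\item $|I(z)|$ exceeds the sum of $m(u)$ over all heavy $u\in M_P(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take non-adjacent $x,x'\in I(v)$. If some $u\in N_P(v)$ is adjacent to $y$ but not to $y'$, where $yy'$ is an edge in $M_P(v)$, then $(u;x,x';y,y')$ is a fork. So every component of $M_P(v)$ is a module of $P$, and is therefore a single vertex. This gives $N_P(z)\subseteq N_P(v)$. If $z$ were heavy, the reverse inclusion would hold too, and $\{v,z\}$ would be a module of $P$.

(ii) The set $M_P(v)$ is non-empty because $P$ is co-connected. Suppose it is $\{z\}$. Some $x\in I(v)$ has at least $m(v)-1$ neighbors in $I(v)$. By Lemma~\ref{lem:size}, $d_G(x)\ge2k-2-|I(z)|$. As $I(z)$ is a clique, this contradicts Property~($\star$).

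(iii) Color $G-I(z)$ with $k-1$ colors. By (i), the heavy vertices $u\in M_P(z)$ are pairwise adjacent, so their blocks use at least $\sum m(u)$ colors. Also by (i), none of these colors appears on $I(N_P(z))$. If $|I(z)|\le\sum m(u)$, the coloring extends to $G$, which is impossible.
\end{proof}

\begin{lem}\label{lem:claw}
The graph $P$ contains an induced claw.
\end{lem}
\begin{proof}
Suppose not. If no vertex is heavy, then $G$ is claw-free, contrary to Theorem~\ref{thm:kr}. So let $v$ be heavy. Put $N=I(N_P(v))$, and put $N_z=I(N_P(z))\subseteq N$ for $z\in M_P(v)$. The sets $N_z$ are pairwise disjoint, since a common neighbor of $z$ and $z'$ would be the center of a claw with leaves $v,z,z'$.

Choose a maximal matching in the complement of each $N_z$, and extend their union to a maximal matching in the complement of $N$. By Lemma~\ref{lem:half}, this colors $N$ with at most $\frac12(|N|+\omega(N))$ colors, of which at most $\frac12(|N_z|+\omega(N_z))$ appear on $N_z$.

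By minimality, $\Delta(I(v))+\omega(I(v))\ge2m(v)-2$. Each $I(z)$ is a clique. So Property~($\star$) gives
\[
|N|+\omega(N)+2m(v)-2\le2k-3
\quad\text{and}\quad
|N_z|+\omega(N_z)+2|I(z)|-1\le2k-3 .
\]
Hence at most $k-1-m(v)$ colors appear on $N$, and at most $k-1-|I(z)|$ appear on $N_z$. The remaining blocks are pairwise anticomplete, so the coloring extends to a $(k-1)$-coloring of $G$, a contradiction.
\end{proof}

\section{Prime fork-free graphs}\label{sec:structure}

In this section $P$ is any prime fork-free graph that contains an induced claw. Two triads are \emph{linked} if they share exactly two vertices. A \emph{cluster} is an equivalence class of triads under the equivalence relation generated by linking, and its \emph{support} is the union of its triads. All the triads within one stable set belong to the same cluster.

\begin{thm}\label{thm:structure}
Let $F$ be the support of a cluster of $P$. Then $F\ne V(P)$, and one of the following holds.
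\begin{enumerate}[(a)]
\item $F$ is \emph{stable}, and every vertex outside $F$ has at most one non-neighbor in $F$.
\item $F$ is \emph{split}: it has a partition $\{c\},A,B$, where $A$ and $B$ are cliques of size at least two that are anticomplete to $c$ and meet no other support. For each $z\notin F$, the set $M(z)\cap F$ is one of $\emptyset,\{c\},A,B$.
\item $F$ is \emph{solid}: it meets no other support, no vertex of $F$ is complete to a triad in $F$, and $F$ is partitioned into \emph{parts} in one of two ways.
\begin{enumerate}[(c1)]
\item The parts are three cliques. For each $z\notin F$, the set $M(z)\cap F$ is empty or is a part.
\item The parts are a clique $C$ and a set $Y$ containing no triad. For each $z\notin F$, the set $M(z)\cap F$ is empty or is $C$.
\end{enumerate}
\end{enumerate}
\end{thm}

We begin with some consequences of the definitions.

\begin{obs}\label{obs:cluster}
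Let $T$ be a triad of a cluster $\F$ with support $F$.
\begin{enumerate}[(i)]
\item A vertex outside $F$ has at most one non-neighbor in $T$.
\item If $x\in T$ and $\{x,y,y'\}$ is a triad not in $\F$, then $y$ and $y'$ lie outside $T$ and are complete to $T-x$.
\end{enumerate}
\end{obs}

\noindent
For (ii), note that a non-neighbor $w\in T-x$ of $y$ would give a triad $\{x,y,w\}$ linked with both $T$ and $\{x,y,y'\}$.

\begin{lem}\label{lem:step}
Let $T=\{p,q,r\}$ and $T'=\{p,q,r'\}$ be triads of a cluster $\F$, with $r$ adjacent to $r'$.
\begin{enumerate}[(i)]
\item A common neighbor of $p$ and $q$ is adjacent to both or to neither of $r,r'$.
\item If $y,y'$ and a vertex of $T$ form a triad outside $\F$, then so do $y,y'$ and a vertex of $T'$.
\end{enumerate}
\end{lem}
\begin{proof}
If $z$ is adjacent to $p,q,r$ but not to $r'$, then $(z;p,q;r,r')$ is a fork. This proves (i). For (ii) we may assume that the triad is $\{r,y,y'\}$. By Observation~\ref{obs:cluster}, $y$ and $y'$ are adjacent to $p$ and $q$. By (i), $\{r',y,y'\}$ is a triad, and it is linked with $\{r,y,y'\}$.
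\end{proof}

\begin{lem}\label{lem:grow}
There is no triad $\{a,b,b'\}$ in $P$ with $N(a)\subseteq N(b)\cap N(b')$.
\end{lem}
\begin{proof}
Suppose there is one. Choose a maximal co-connected set $X\subseteq M(a)$ that contains $b,b'$ and is complete to $N(a)$. As $P$ is prime, some vertex $y$ is mixed on $X$, and necessarily $y\in M(a)$. Since $X$ is co-connected, it has non-adjacent vertices $x,x'$ with $y$ adjacent to $x'$ but not to $x$. Every $w\in N(a)$ is adjacent to $y$, as otherwise $(w;a,x;x',y)$ is a fork. So $X\cup\{y\}$ contradicts the choice of $X$.
\end{proof}

A cluster is \emph{wide} if one of its triads lies in a stable set of size four, and \emph{narrow} otherwise.

\subsection{Wide clusters}

\begin{lem}\label{lem:wide}
The support of a wide cluster satisfies outcome (a) of Theorem~\ref{thm:structure}.
\end{lem}
\begin{proof}
Let $\F$ be a wide cluster with support $F$.

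\begin{claim}
There is a maximal stable set $S$, with $|S|\ge4$ and with its triads in $\F$, such that some vertex has at least three neighbors in $S$.
\end{claim}

If some vertex lies outside $F$, this follows from Observation~\ref{obs:cluster}(i). So assume $F=V(P)$, and take a claw with center $z$ and set of leaves $U$. Let $T=U$ if $U\in\F$, and otherwise let $T\in\F$ be a triad that meets $U$. Follow a sequence of linked triads from $T$ to the first triad $T'$ that lies in a stable set of size four. Extend that set to a maximal stable set $S$. Lemma~\ref{lem:step} applies at each step of the sequence.

If $U\in\F$, then $z$ is complete to $T'$. Otherwise some triad $\{x,y,y'\}\notin\F$ has $x\in T'$. Applying Observation~\ref{obs:cluster}(ii) to the triads of $S$ through $x$ shows that $y$ is complete to $S-x$. This proves the claim.

\medskip
For $y\notin S$ let $\sigma(y)=N(y)\cap S$, which is non-empty. Let $u,y\notin S$, and suppose that $\sigma(u)\setminus\sigma(y)$ contains two vertices $a,b$. Then
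\begin{equation}\label{eq:rule}
\sigma(y)\subseteq\sigma(u)\ \text{ if } uy\in E(P),
\qquad
\sigma(y)\cap\sigma(u)=\emptyset\ \text{ if } uy\notin E(P).
\end{equation}
Indeed, a vertex $s$ violating these statements gives the fork $(u;a,b;y,s)$ or $(u;a,b;s,y)$, respectively.

\begin{claim}\label{cl:far}
If $|\sigma(u)|\ge3$ and $w$ has a neighbor in $S\setminus\sigma(u)$, then $|\sigma(u)\setminus\sigma(w)|\le1$.
\end{claim}

Let $Z$ be the set of vertices anticomplete to $\sigma(u)\cup\{u\}$, so that $S\setminus\sigma(u)\subseteq Z$. Let $y\notin Z$ have a neighbor $z\in Z$. Suppose that $y$ has two non-neighbors $a,b\in\sigma(u)$. Then $y$ is adjacent to $u$, by \eqref{eq:rule} and since $y\notin Z$. But now $(u;a,b;y,z)$ is a fork.

So $y$ has at most one non-neighbor in $\sigma(u)$, and hence has two neighbors $s,s'$ there. It is adjacent to every neighbor $z'\in Z$ of $z$, as otherwise $(y;s,s';z,z')$ is a fork. Thus the components of $Z$ are modules, and so $Z$ is stable. Therefore $w\notin Z$, and the claim follows by taking $y=w$.

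\medskip
Call $y\notin S$ \emph{big} if $|\sigma(y)|\ge|S|-1$, and \emph{small} otherwise. It suffices to show that no vertex is small, for then every triad of $\F$ lies in $S$ and $F=S$.

Suppose first that no vertex is big. Choose $u$ with $|\sigma(u)|$ maximum, so that $|\sigma(u)|\ge3$, and take distinct $a,b\in S\setminus\sigma(u)$. By Claim~\ref{cl:far} and maximality, each neighbor $w$ of $a$ has $\sigma(w)=\sigma(u)-s_w+a$ for some $s_w\in\sigma(u)$. In the same way, a fixed neighbor $w'$ of $b$ has $\sigma(w')=\sigma(u)-s'+b$ for some $s'\in\sigma(u)$. If $s_w\ne s'$, then $\sigma(w)$ and $\sigma(w')$ intersect and each has two elements outside the other, contrary to \eqref{eq:rule}. So $N(a)$ is complete to $\sigma(u)-s'$, contrary to Lemma~\ref{lem:grow}.

Hence a big vertex exists. Let $A$ be the set of vertices of $S$ that have a big non-neighbor. By Claim~\ref{cl:far}, all neighbors of vertices in $A$ are big. So every small $y$ has $\sigma(y)\subseteq S\setminus A$, and every big vertex is complete to $\sigma(y)$.

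Suppose that a small vertex exists. If $A\neq\emptyset$, then Lemma~\ref{lem:grow} shows that every small $y$ has $|\sigma(y)|=1$. If $A=\emptyset$, then every big $u$ has $\sigma(u)=S$. In both cases $|\sigma(u)\setminus\sigma(y)|\ge2$ for all big $u$ and small $y$, so $u$ and $y$ are adjacent by \eqref{eq:rule}. The small vertices together with $S\setminus A$ now form a set that is complete to the big vertices and anticomplete to $A$. This is a proper module with at least two vertices, a contradiction.
\end{proof}

\subsection{Narrow clusters}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:wide}, we may assume that $F$ is the support of a narrow cluster $\F$. Lemma~\ref{lem:step} then applies to every linked pair in $\F$. Together with Observation~\ref{obs:cluster}, it gives three facts.
\begin{enumerate}[(1)]
\item A vertex that is complete to one triad of $\F$ is complete to $F$, and so lies outside $F$.
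\item If a triad outside $\F$ meets $F$, then two of its vertices lie outside $F$, and these two have the same non-neighbors in $F$.
\item If $z\notin F$ is not complete to $F$, then $M(z)\cap F$ has exactly one vertex in each triad of $\F$. Any two sets of this form are equal or disjoint.
\end{enumerate}
Call a subset of $F$ a \emph{transversal} if it has exactly one vertex in each triad of $\F$, and call the transversals in (3) \emph{outer}.

Every transversal $X$ is a clique. To see this, let $y\in X$, and suppose that some $T\in\F$ has its vertex of $X$ in $M(y)$. Then $y$ is adjacent to the other two vertices of $T$, since no triad of $\F$ has two vertices in $X$. By Lemma~\ref{lem:step}(i), each triad linked with $T$ also has its vertex of $X$ in $M(y)$. So this holds throughout $\F$, which is absurd for a triad containing $y$.

Applying (1) or (2) to the leaves of a claw shows that $F\ne V(P)$. As $F$ is not a module, there is an outer transversal $C$. Suppose it is the only one. Then $Y=F\setminus C$ contains no triad, by (2), and we have the partition in (c2). Suppose instead that there is a second outer transversal $C'$. Then $F\setminus(C\cup C')$ is a transversal too, and by (3) we have the partition in (c1). So $F$ is solid if it meets no other support.

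Finally, suppose that $c\in F$ lies in a triad $\{c,y,y'\}\notin\F$. By (2), $X=M(y)\cap F=M(y')\cap F$ is an outer transversal containing $c$. By (3), no vertex outside $F$ is mixed on $X$. If $a\in F\setminus X$ is adjacent to $x\in X$ but not to $x'\in X$, then $(a;y,y';x,x')$ is a fork. So $X$ is a module, and $X=\{c\}$. Thus $c$ lies in every triad of $\F$ and is anticomplete to $F-c$.

If $|F|=3$, then (a) holds. Otherwise, as $F-c$ is not a module, there is a second outer transversal, and $F$ has a partition $\{c\},A,B$ as in (c1). If $A$ were a single vertex, it would be anticomplete to $B$, and $B$ would be a module with at least two vertices. Hence $|A|\ge2$, and likewise $|B|\ge2$. We have just seen that a vertex of $F$ lying in another support forms an outer transversal by itself. So no vertex of $A\cup B$ lies in another support, and (b) holds.
\end{proof}

\section{Fork-free graphs}\label{sec:proof}

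We return to the minimal counterexample $G$ and its quotient $P$. By Lemma~\ref{lem:claw}, Theorem~\ref{thm:structure} applies to $P$. A support that is not solid is called \emph{thin}, so a thin support is stable or split. Two distinct supports share at most one vertex. A vertex of $P$ is \emph{solid} if it lies in a solid support, and in that case the vertices of its block are also called solid.

By Lemma~\ref{lem:heavy}, if $v$ is heavy, then $\{v\}\cup M_P(v)$ is a stable set of size at least three. So it lies in a support, and $v$ is complete to everything outside that support.

\subsection{Thin supports}

\begin{lem}\label{lem:allsolid}
Every vertex of $P$ is solid.
\end{lem}
\begin{proof}
Suppose not. We first locate the heavy vertices $v$ in a thin support $F$. If $F$ is stable, then $F=\{v\}\cup M_P(v)$. If $F$ is split, then $v\ne c$, because $M_P(c)$ is not stable. In that case $M_P(v)$ consists of $c$ and one vertex from whichever of $A,B$ does not contain $v$. Moreover, at most one of $A,B$ contains a heavy vertex, since otherwise $A\cup B$ would be a module of $P$.

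We reduce $G$ in three steps. Each stable set that we delete is \emph{assigned} to a thin support $F$ and lies in $I(F)$.

\medskip\noindent\emph{Step 1.}
For each heavy vertex $v$ in a thin support $F$, delete $m(v)$ stable sets and assign them to $F$. Each consists of a class of an optimal coloring of $I(v)$ and one vertex from $I(z)$ for every $z\in M_P(v)$. By Lemma~\ref{lem:heavy}(iii), this is possible and leaves each such $I(z)$ non-empty. All remaining non-solid blocks are now cliques.

\medskip\noindent\emph{Step 2.}
For each split support, let $A^*$ and $B^*$ be what remains of $I(A)$ and $I(B)$, and fix a maximum clique $\Omega$ of $A^*\cup B^*$. Delete every edge between $A^*$ and $B^*$ that does not lie within $\Omega$.

As in~\cite{KR}, this does not lower the chromatic number. Indeed, in a coloring of the new graph at most $|A^*|+|B^*|-|\Omega|$ colors appear on both cliques. By K\H onig's theorem, the old graph has this many disjoint non-adjacent pairs between them. No vertex outside $A^*\cup B^*$ is mixed on $A^*$ or on $B^*$. So we may permute the colors within each clique to place the shared colors on such pairs.

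\medskip\noindent\emph{Step 3.}
While the current graph has an edge, and has a triad within $I(F)$ for some thin support $F$, delete a stable set and assign it to $F$. If $F$ is stable, take one vertex from each non-empty block of $F$. If $F$ is split, take a triad within $I(F)$, choosing one that meets $\Omega$ if possible.

\medskip
Let $\rho$ be the total number of deleted stable sets. The final graph is non-empty. Let $L$ be a critical induced subgraph of it with the same chromatic number $\ell$, so that $k\le\ell+\rho$. We will find a vertex $x$ and a clique $Q$ of $G$ with
\begin{equation}\label{eq:goal}
d_G(x)+|Q|\ge2\ell-2+2\rho,
\end{equation}
contradicting Property~($\star$).

\begin{claim}\label{cl:rounds}
\begin{enumerate}[(i)]
\item A vertex outside $I(F)$ has at least two neighbors in each set assigned to $F$.
\item When a set $R$ is deleted in Step 3, each remaining vertex has two neighbors in $R$ or is dominated, in the graph just before the deletion, by a vertex of $R$.
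\item No non-solid vertex lies in a triad of $L$.
\end{enumerate}
\end{claim}

Part (i) follows from Theorem~\ref{thm:structure}(a) and (b). Step 2 does not affect it, since the sets $A\cup B$ meet no other support.

For (ii), we need only consider vertices of $I(F)$, where $R$ is assigned to $F$. If $F$ is stable, each of them has a twin in $R$. Suppose $F$ is split, and let $R\cap A^*=\{a\}$ and $R\cap B^*=\{b\}$. The vertices of $I(c)$ have a twin in $R$. If $R$ meets $\Omega$, say $a\in\Omega$, then $b\notin\Omega$. Here $a$ dominates the rest of $A^*$, the vertices of $B^*\cap\Omega$ are adjacent to $a$ and $b$, and the other vertices of $B^*$ are twins of $b$. If $R$ misses $\Omega$, then no vertex of $\Omega$ remains, by the choice of $R$. So every remaining vertex of $I(F)$ has a twin in $R$.

For (iii), we may assume that the final graph has an edge, since otherwise $L$ is a single vertex. Consider a triad of $L$ containing a non-solid vertex. If two of its vertices were adjacent before Step 2, then the third lies in the corresponding block $I(c)$. Otherwise it is a triad of $G$. Its vertices then lie in distinct blocks, since the remaining heavy blocks and all their non-neighbors are solid. In both cases the triad lies in $I(F)$ for a thin support $F$, so Step 3 would have continued. This proves the claim.

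\begin{claim}\label{cl:witness}
There are a vertex $x$ and a clique $Q$ of $L$ with $d_L(x)+|Q|\ge2\ell-2$ such that one of the following holds.
\begin{enumerate}[(A)]
\item $x$ is solid.
\item $x\in Q$.
\item $x$ is not solid, and $Q$ is a set of solid non-neighbors of $x$.
\end{enumerate}
\end{claim}

Let $D_1,\dots,D_r$ be the vertex sets of the components of the complement of $L$, with $\omega(D_1)$ smallest. Each induces a critical co-connected subgraph of $L$, and $\ell=\sum_j\chi(D_j)$. Let $Q_j$ be a maximum clique of $D_j$.

Suppose all of $D_1$ is solid. Then it induces a proper subgraph of $G$, so some $x\in D_1$ has $d_{D_1}(x)+|Q_1|\ge2\chi(D_1)-2$. By Lemma~\ref{lem:half}, (A) holds with $Q=\bigcup_jQ_j$.

Otherwise let $x\in D_1$ be non-solid. By Claim~\ref{cl:rounds}(iii), $M_L(x)$ is a clique. If $r\ge2$, then $|M_L(x)|\le|Q_2|$, and we take $Q=\{x\}\cup Q_2\cup\dots\cup Q_r$. By Theorem~\ref{thm:gallai} and Lemma~\ref{lem:half},
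\[
d_L(x)+|Q|\ge|D_1|+|D_2|+\sum_{j\ge3}(|D_j|+|Q_j|)\ge2\ell-2,
\]
so (B) holds.

If $r=1$, then $d_L(x)+|M_L(x)|=|V(L)|-1\ge2\ell-2$ by Theorem~\ref{thm:gallai}. So (C) holds unless $M_L(x)$ contains a non-solid vertex $y$. In that case we may assume by symmetry that $|M_L(x)|\le|M_L(y)|$, and (B) holds with $Q=M_L(y)$. This proves the claim.

\medskip
It remains to derive \eqref{eq:goal} in each case. In case (A), it is immediate from Claim~\ref{cl:rounds}(i).

In case (B), we undo the reduction in reverse order, enlarging $Q$ while keeping $x\in Q$. When a set from Step 3 is restored, either $x$ gains two neighbors, or it gains a neighbor that dominates it and can be added to $Q$. Undoing Step 2 loses nothing. In Step 1, restore the $m(v)$ sets of a heavy vertex $v$ together. There are three possibilities.
\begin{itemize}
\item If $x\in I(M_P(v))$, then $x$ gains $m(v)$ twins, which we add to $Q$.
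\item If $x$ lies outside $I(M_P(v))$ but has a neighbor there, then $x$ gains at least $|I(v)|+m(v)\ge2m(v)$ neighbors.
\item Otherwise $Q$ is complete to $I(v)$. Then $x$ gains $|I(v)|$ neighbors and $Q$ gains $\omega(I(v))$ vertices, which makes at least $2m(v)$ in total by Lemma~\ref{lem:half}.
\end{itemize}
So $d(x)+|Q|$ grows by at least two for each deleted set, as required.

In case (C), let $x\in I(u)$. Claim~\ref{cl:rounds}(i) accounts for the sets assigned to supports that do not contain $u$. Now let $F$ be a thin support containing $u$. Each set assigned to $F$ contains a neighbor of $x$: a twin if $F$ is stable or $u=c$, and a vertex from the same side $I(A)$ or $I(B)$ otherwise. We choose a clique $K_F\subseteq I(F)\cap M_G(x)$ with one vertex from each of these sets.
\begin{itemize}
\item If $F$ is stable, the last set assigned to it meets a non-heavy block other than $I(u)$. That block meets all the earlier sets too, and we take $K_F$ inside it.
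\item If $F$ is split and $u\ne c$, we take $K_F$ inside $I(c)$.
\item If $F$ is split and $u=c$, we take $K_F$ inside $I(A)$ or $I(B)$, choosing a side with no heavy vertex.
\end{itemize}
The union of $Q$ and all the $K_F$ is a clique of $G$. Indeed, two non-adjacent vertices in it would form a triad with $x$, and this triad would lie in $I(F)$ for some thin support $F$ containing $u$. But the union meets $I(F)$ only in the clique $K_F$. So each set assigned to such an $F$ adds at least one to the degree and one to the clique, and \eqref{eq:goal} holds.
\end{proof}

By Lemma~\ref{lem:allsolid} and Theorem~\ref{thm:structure}, the supports partition $V(P)$, there are at least two of them, and every triad lies within one of them. In particular, if $x$ lies in a support $F$, then
\begin{equation}\label{eq:outside}
M(x)\setminus F\ \text{ is a clique, and it is complete to every part of $F$ not containing $x$.}
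\end{equation}

\subsection{Vertices complete to the other supports}

\begin{lem}\label{lem:nofull}
Every vertex of $P$ has a non-neighbor outside its support.
\end{lem}
\begin{proof}
Call a vertex of $P$ \emph{plain} unless it lies in the part $C$ of a support of kind (c2). The non-neighbors of a plain vertex within its own support form two non-empty cliques that lie in different parts.

Suppose that $v\in F_1$ is complete to $V(P)\setminus F_1$, where $F_1$ is a support. We may assume that $v$ is plain, by choosing it in $Y$ if $F_1$ is of kind (c2). Write $M(v)=X\cup X'$ for its two cliques. Let $D$ and $D'$ be the sets of vertices outside $F_1$ that have a non-neighbor in $X$ and in $X'$, respectively. Then $D\cap D'=\emptyset$, and every vertex outside $F_1\cup D\cup D'$ is complete to $F_1$.

Let $F_2$ be another support. Each of $D\cap F_2$ and $D'\cap F_2$ is empty or is a part of $F_2$, and neither is the part $Y$. So $F_2$ has a plain vertex $y\notin D\cup D'$. Write $M(y)\cap F_2=B\cup B'$ for its two cliques, named so that $B\cap D=B'\cap D'=\emptyset$. Put $W=M(y)\setminus F_2$. If $F_2$ is of kind (c2), then $W=\emptyset$. So in either case, by \eqref{eq:outside},
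\[
Q=X\cup B\cup(W\setminus D)\quad\text{and}\quad Q'=X'\cup B'\cup(W\cap D)
\]
are cliques of $P$. They partition $M(v)\cup M(y)$. Also $v$ and $y$ are adjacent and have no common non-neighbor.

Let $\hat v$ and $\hat y$ be vertices of maximum degree in $I(v)$ and $I(y)$. Consider the sum
\[
d_G(\hat v)+d_G(\hat y)+\omega(I(Q))+\omega(I(Q')).
\]
The block of a vertex $u\in Q\cup Q'$ contributes $|I(u)|+\omega(I(u))\ge2m(u)$. The block of $u\in\{v,y\}$ contributes $|I(u)|+\Delta(I(u))\ge2m(u)-1$. Every other block contributes $2|I(u)|\ge2m(u)$. By Lemma~\ref{lem:size}, the sum is at least $4k-4$. Hence $\Delta(G)+\omega(G)\ge2k-2$, a contradiction.
\end{proof}

\subsection{Three-cliqued supports}\label{ssec:three}

By Lemma~\ref{lem:nofull}, no vertex is heavy and every support is of kind (c1). From now on we work in $G$. For a support $F$, call $I(F)$ a \emph{term}, and call the three cliques arising from its parts its \emph{classes}. Every triad of $G$ lies in one term, no vertex of a term is complete to a triad of that term, and \eqref{eq:outside} holds for terms and classes.

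Two classes in different terms are either complete or anticomplete to each other. In the second case we call them \emph{opposite}. A class is opposite to at most one class of each other term. Two terms form a \emph{loose pair} if there are fewer than three opposite pairs of classes between them. In that case each of the two has a class that is complete to the other term. A term is \emph{loose} if it belongs to a loose pair. The center of a claw lies outside the term containing its leaves, so by Lemma~\ref{lem:claw} there are at least two loose terms.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=|V(G)|$, $\omega=\omega(G)$ and $t=n-2k+2$. By Theorem~\ref{thm:gallai}, $t\ge1$. By Property~($\star$),
\begin{equation}\label{eq:mindeg}
|M(x)|\ge\omega+t\quad\text{for every }x\in V(G).
\end{equation}
If $x$ and a class $C$ lie in the same term and $x\notin C$, then $M(x)\setminus C$ is a clique by \eqref{eq:outside}. Hence every class has at least $t$ vertices.

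Let $s=\lceil t/2\rceil$. Every term contains $s$ disjoint triads. Indeed, given $j<s$ of them, take an uncovered vertex $x$ of the term. It has at most $2j<t$ covered non-neighbors. So by \eqref{eq:mindeg} its uncovered non-neighbors do not form a clique, and $x$ lies in a further disjoint triad.

Choose $s$ disjoint triads in each loose term, and let $\tau\ge2s\ge t$ be their total number. For a class $K$ of a loose term, let $K^\circ$ be the set of its $s$ vertices in the chosen triads. Delete the chosen triads, and apply Theorem~\ref{thm:ge} to the complement of the remaining graph. We obtain sets $S,D_1,\dots,D_r$, where the $D_j$ are pairwise complete in $G$. The triads and the matching give a coloring of $G$, so $\tau+\frac12(n-3\tau+r-|S|)\ge k$. That is,
\begin{equation}\label{eq:barrier}
r\ge|S|+\tau-t+2\ge2.
\end{equation}

Call a vertex \emph{free} if its term is not loose, or if it is complete to some other term (which is then loose). A vertex has at most two non-neighbors in a triad of its own term, and at most one in any other triad. So a vertex outside the chosen triads has at most $\tau+s$ non-neighbors in them, and at most $\tau$ if it is free. The other non-neighbors of a vertex $x\in D_j$ lie in $D_j\cup S$. Now \eqref{eq:mindeg} and \eqref{eq:barrier} give, for every $x\in D_j$,
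\begin{equation}\label{eq:key}
\omega\le|M(x)\cap D_j|+r-2+
\begin{cases}0&\text{if $x$ is free,}\\ s&\text{otherwise.}\end{cases}
\end{equation}
We will contradict this by finding larger cliques. Put $J=D_1\cup\dots\cup D_r$.

\begin{claim}\label{cl:free}
No $D_j$ contains a triad, and no vertex of $J$ is free.
\end{claim}

Suppose $D_j$ contains no triad, and let $x\in D_j$. Then $M(x)\cap D_j$ is a clique, and it extends by one vertex from each other $D_i$. By \eqref{eq:key}, $x$ is not free.

Suppose now that some $D_j$ contains a triad, from a term $F_j$. Every vertex of $J\setminus D_j$ is complete to this triad. So it lies outside $F_j$, is complete to $F_j$, and is free. By the previous paragraph, every $D_i$ therefore contains a triad, from some term $F_i$. Repeating the argument for each $i$, we see that $J\setminus D_i$ is complete to $F_i$, each $F_i$ is loose, and all of $J$ is free.

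Let $C$ be a smallest class among those of $F_1,\dots,F_r$, say $C\subseteq F_1$. Take $x\in(D_1\cap F_1)\setminus C$. The clique $(M(x)\cap D_1)\setminus C$ has at least $|M(x)\cap D_1|-|C|+s$ vertices, since $C^\circ$ misses $D_1$. Add to it a class of $F_2$ and one vertex from each of $D_3,\dots,D_r$. The result is a clique with at least $|M(x)\cap D_1|+s+r-2$ vertices, contrary to \eqref{eq:key}. This proves the claim.

\medskip
Thus $J$ meets only loose terms. Each loose term has a class of free vertices, so $J$ meets each term in at most two classes.

\begin{claim}\label{cl:single}
Some $D_j$ is a single vertex.
\end{claim}

Suppose not. Then no $D_j$ is the union of two cliques, because its complement is not bipartite. Let $x\in D_1$ lie in a term $F$, and let $F'$ form a loose pair with $F$. As $x$ is not free, it is anticomplete to a class $K$ of $F'$. By \eqref{eq:outside} and Claim~\ref{cl:free}, the set $(M(x)\cap D_1)\cup K^\circ$ is a clique.

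Consider the vertices of $J$ that have a non-neighbor in $K$. Those outside $F'$ form a clique, by \eqref{eq:outside}. Those in $F'$ lie in a single class, since one class of $F'$ other than $K$ is complete to $F$ and so misses $J$. Hence each of $D_2,\dots,D_r$ has a vertex complete to $K^\circ$. This gives a clique with $|M(x)\cap D_1|+s+r-1$ vertices, contrary to \eqref{eq:key}. This proves the claim.

\medskip
Call $z$ a \emph{singleton} if $\{z\}$ is one of the $D_j$. By Claim~\ref{cl:single} and \eqref{eq:key},
\begin{equation}\label{eq:last}
\omega\le r+s-2.
\end{equation}
Let $z$ be any singleton, lying in a class $A$ of a term $F$. No class opposite to $A$ meets $J$, because $z$ is complete to $J-z$. Let $B\ne A$ be a class of $F$ with $J\cap F\subseteq A\cup B$. If $B$ contains no singleton, then each $D_j$ has a vertex outside $B$. These $r$ vertices form a clique with $A^\circ$, contrary to \eqref{eq:last}. We have shown that
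\begin{equation}\label{eq:two}
\text{a term that contains a singleton contains singletons in two of its classes.}
\end{equation}

So both $A$ and $B$ contain singletons, and no class opposite to either of them meets $J$. Since no vertex of $J$ is free, every vertex of $J\setminus F$ is anticomplete to the third class of $F$. By \eqref{eq:outside}, $J\setminus F$ is then a clique complete to $A\cup B$, so all its vertices are singletons. It meets each term in at most one class, namely the one opposite to the third class of $F$. By \eqref{eq:two}, it is empty. Hence $J\subseteq F$.

Finally, let $F'$ form a loose pair with $F$, and let $K$ be a class of $F'$ that is complete to $F$. Then $K^\circ$ and one vertex from each $D_j$ form a clique with $r+s$ vertices. This contradicts \eqref{eq:last} and completes the proof.
\end{proof}

\section{Concluding remarks}

King (see~\cite{KR}) proposed a local strengthening of Conjecture~\ref{conj:reed}, in which $\Delta+\omega$ is replaced by the maximum over all vertices $x$ of $d(x)$ plus the size of a largest clique containing $x$. Our proof does not give this, since at several points the clique we find avoids the vertex whose degree we use. It would be interesting to prove the local bound for fork-free graphs.

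Theorem~\ref{thm:structure} does not involve coloring, and its proof does not use the structure theory of claw-free graphs. It may help to carry other results from claw-free to fork-free graphs. The codegree bound of~\cite{CKRZ} is a natural candidate.

One may also ask about Conjecture~\ref{conj:reed} when a larger subdivided claw is excluded. Our argument depends on Lemma~\ref{lem:step}, which fails in that setting, so a different description of the triads would be needed.

\end{document}
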